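\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\jo}{\langle\omega\rangle}
\newcommand{\pO}{\partial\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal stability of sound speed and nonlinearity imaging\\
with the JMGT and Westervelt equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

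\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the sound speed and the nonlinearity coefficient
in the Jordan--Moore--Gibson--Thompson (JMGT) equation can be recovered from
time periodic boundary measurements with noise level $\delta$, uniformly in
the relaxation time $\tau\ge0$. Under an $H^s$ bound on the coefficients, the
worst case $L^2$ error is of exact order $|\log\delta|^{-s}$ as long as $\tau$
is below a constant times $|\log\delta|^{-2}$. Above another constant times
$|\log\delta|^{-2}$ it is bounded by a power of $\delta$. The estimates are
global in the coefficients, and the lower bound covers all sources of small
amplitude and all harmonics. In the logarithmic regime, which contains the
Westervelt equation, we show that the optimal rate is attained in dimension
$d$ with $d+1$ fixed transducer profiles and observations on an arbitrarily
small boundary patch. A global convergence rate for reconstruction from
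Westervelt data with the JMGT model follows.
\end{abstract}

\section{Introduction}
Quantitative ultrasound imaging seeks the sound speed and the nonlinearity
coefficient of tissue as functions of space. The classical model for this task
is the strongly damped Westervelt equation. The JMGT equation adds a
relaxation time $\tau>0$ and thereby has finite speed of propagation. Two
expectations guide the study of the inverse problem: that nonlinear
interaction can replace a large array of sources, and that relaxation relieves
the ill-posedness caused by strong damping.

Kaltenbacher \cite{K}, building on \cite{K0}, addresses both by a Lipschitz
estimate for two sources and a quasi reversibility result as $\tau\to0$. That
estimate is local, in a neighborhood of a special reference state which
shrinks as $\tau\to0$. Its data norm involves residues at the poles of the
linearized problem and an extension of the boundary data to the interior. The
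ill-posedness is contained in this norm, so it remains open which accuracy can
be obtained from data of given $L^2$ accuracy.

Linearized uniqueness from three sources for the Westervelt equation is proved
in \cite{RK}. With the whole boundary map as data, uniqueness results are
available for the Westervelt equation \cite{AP,LZ} and for the JMGT equation
\cite{QXYZ}. For fixed $\tau>0$, Fu, Qiu, Zheng and Zhou \cite{FQZZ} prove
H\"older stability for the initial value problem. We are not aware of a sharp
rate for the Westervelt equation, of a lower bound for either nonlinear
problem, or of an estimate that is uniform in $\tau$. These are the subject of
this paper.

\medskip
Let $\Omega$ be the unit ball in $\R^d$, $d\in\{2,3\}$, and $r=|x|$. We
consider time periodic solutions of
\begin{equation}\label{JMGT}
\begin{aligned}
\tau u_{ttt}+\sigma u_{tt}-\Delta u-\beta\Delta u_t-\eta\,(u^2)_{tt}&=0
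&&\text{in }\R\times\Omega,\\
\B u:=\partial_ru+\gamma u&=f&&\text{on }\R\times\pO,
\end{aligned}
\end{equation}
with known constants $\beta,\gamma>0$ and $\tau\ge0$. The case $\tau=0$ is the
Westervelt equation. The unknown is $q=(\sigma,\eta)$, where $\sigma(x)$ is
the inverse square of the sound speed and $\eta(x)$ is the nonlinearity
coefficient. The object is immersed in a known homogeneous fluid, and the
pressure $u$ is observed on the boundary.

Our contributions are
\begin{itemize}
\item a lower bound for the full nonlinear boundary map, which shows that
higher harmonics do not improve the worst case rate,
see Section~\ref{sec:lower};
\item a global estimate for $d+1$ transducers that matches this bound in the
logarithmic regime, see Section~\ref{sec:few};
\item the order of magnitude of the relaxation time at which logarithmic
stability turns into H\"older stability, and its consequences for quasi
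reversibility, see Sections~\ref{sec:holder} and~\ref{sec:qr}.
\end{itemize}

\subsubsection*{Setting and Notation}
Fix $s\ge5$, $M>0$, $\rho\in(0,1)$, $0<\underline\sigma<\sigma_0$,
$\eta_0\in\R\setminus\{0\}$, and put $q_0=(\sigma_0,\eta_0)$. The admissible
media are
\[
\K=\{q=(\sigma,\eta)\text{ real}:\ \operatorname{supp}(q-q_0)\subseteq\overline{B_\rho},\ \
\|q-q_0\|_{H^s(\R^d)}\le M,\ \ \sigma\ge\underline\sigma\}.
\]
No smallness of $M$ is assumed. Note that $\K$ is bounded in $C^3$. We let
$0\le\tau\le\bar\tau$, where $\bar\tau<\beta\underline\sigma$ is the usual
dissipativity condition.

A function with fundamental frequency $\nu>0$ and period $T=2\pi/\nu$ is
written as $u=\sum_{\omega\in\nu\Z}u_\omega(x)e^{i\omega t}$. For sources, and
for observations on an open set $\Sigma\subseteq\pO$, we use
\[
\|f\|_{\mathbb F}=\sum_{\omega\in\nu\Z}\jo^3\|f_\omega\|_{H^2(\pO)},\qquad
\|y\|_\Sigma^2=\frac1T\int_0^T\|y(t)\|_{L^2(\Sigma)}^2\,dt,
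\]
where $\jo=(1+\omega^2)^{1/2}$. We fix a sufficiently small $\varepsilon_0>0$,
independent of $q$, $\tau$ and $\nu$, and call a real source \emph{admissible}
if $\|f\|_{\mathbb F}\le\varepsilon_0$. For such a source \eqref{JMGT} has a
unique small solution (Proposition~\ref{prop:fwd}), and we set
$\Lambda^q_\tau f=u|_{\R\times\pO}$.

Fix a band $0<\nu_1<\nu_2$ and a nonempty open set $\Sigma\subseteq\pO$. We
compare two experiments,
\[
D_\tau(q,\tilde q)=\sup_f\|\Lambda_\tau^qf-\Lambda_\tau^{\tilde q}f\|_{\pO},
\qquad
D_\tau^\Sigma(q,\tilde q)=\sup_{f\text{ affine}}
\|\Lambda_\tau^qf-\Lambda_\tau^{\tilde q}f\|_{\Sigma}.
\]
The first supremum is over all admissible sources with $\nu\in[\nu_1,\nu_2]$.
The second is over those among them that have the form
\begin{equation}\label{affine}
f(t,x)=\psi_0(t)+\psi_1(t)\,x_1+\dots+\psi_d(t)\,x_d ,
\end{equation}
that is, one monopole and $d$ dipole transducers with freely chosen waveforms.
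The worst case error at noise level $\delta$ is described by
\[
\mathfrak m(\delta,\tau)=\sup\{\|q-\tilde q\|_{L^2(\Omega)}:\
q,\tilde q\in\K,\ D_\tau(q,\tilde q)\le\delta\}.
\]
Throughout, $0<\delta\le1/e$ and
\[
L=\log(1/\delta),\qquad \Gamma=(\beta\tau)^{-1/2},
\]
with $1/\sqrt0=\infty$. Positive constants $c$, $C$ and exponents
$\theta\in(0,1)$ may change from line to line. They depend only on the
quantities fixed above, and never on $\delta$, $\tau$, $q$ or $\tilde q$.
The symbol $\|\cdot\|$ without subscript is the $L^2(\Omega)$ norm.

\subsubsection*{Main Results}
\begin{theorem}[stability law]\label{thm:main}
For all $\tau\in[0,\bar\tau]$ and $\delta\in(0,1/e]$,
\begin{equation}\label{law}
c\,\min\bigl\{L^{-s},\ e^{c/\sqrt\tau}\,\delta\bigr\}\ \le\
\mathfrak m(\delta,\tau)\ \le\
C\,\min\bigl\{L^{-s},\ e^{C/\sqrt\tau}\,\delta^{\theta}\bigr\}.
\end{equation}
In particular, there are $c_*,C_*>0$ such that
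\[
cL^{-s}\le\mathfrak m(\delta,\tau)\le CL^{-s}\ \text{ if }\tau\le c_*L^{-2},
\qquad
c\,\delta\le\mathfrak m(\delta,\tau)\le C\delta^{\theta/2}\ \text{ if }\tau\ge C_*L^{-2}.
\]
\end{theorem}

Thus the optimal rate for the Westervelt equation is $|\log\delta|^{-s}$, and
relaxation does not improve it until $\tau$ reaches the order
$|\log\delta|^{-2}$.

The lower bound comes from explicit real media. Let $\vartheta$ be the polar
angle in the $(x_1,x_2)$ plane. Fix a real function
$0\ne b\in C_c^\infty(B_\rho)$ that is independent of $\vartheta$ and vanishes
near $\{x_1=x_2=0\}$.

\begin{theorem}[instability]\label{thm:lower}
Let $n\in\N$, $0<\epsilon\le c\,n^{-s}$, let $\mathbf v\in\R^2$ be a unit
vector, and put $q_\pm=q_0\pm\epsilon\,\mathbf v\,b\cos(n\vartheta)$. Then
$q_\pm\in\K$ and $\|q_+-q_-\|=\sqrt2\,\epsilon\|b\|$. For every
$\tau\in[0,\bar\tau]$, every $\nu>0$ and every admissible source,
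\begin{equation}\label{invisible}
\sum_{\omega\in\nu\Z}\|(\Lambda_\tau^{q_+}f-\Lambda_\tau^{q_-}f)_\omega\|_{H^{3/2}(\pO)}
\le C\epsilon\,\exp\bigl(-c\min\{n,\tau^{-1/2}\}\bigr).
\end{equation}
\end{theorem}

Choosing $\mathbf v=(1,0)$ or $(0,1)$ shows that the lower bound in
\eqref{law} persists when one of the two coefficients is known. So
nonlinearity cannot improve the rate. It does allow us to reach this rate with
very few transducers.

\begin{theorem}[$d+1$ transducers]\label{thm:few}
If $q,\tilde q\in\K$, $\tau\in[0,\bar\tau]$ and
$D^\Sigma_\tau(q,\tilde q)\le\delta$, then
\[
\|q-\tilde q\|_{L^2(\Omega)}\le C\bigl(L^{-s}+\tau^{s/2}\bigr).
\]
\end{theorem}

For $\tau\le c_*L^{-2}$, the sources \eqref{affine} and an arbitrarily small
receiver patch therefore give the same order of accuracy as all sources
observed on the whole boundary.

Finally we consider the inversion of Westervelt data with the JMGT model.

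\begin{corollary}[quasi reversibility]\label{cor:qr}
(a) Let $q^\dagger\in\K$. For each source $f$ entering $D_0^\Sigma$, let data
$y_f$ with $\|y_f-\Lambda_0^{q^\dagger}f\|_\Sigma\le\delta$ be given. Let
$q_\tau^\delta\in\K$ minimize
$J_\tau(q)=\sup_f\|\Lambda^q_\tau f-y_f\|_\Sigma$ over $\K$ up to an error
$\delta$. If $\delta+\tau\le1/e$, then
\[
\|q_\tau^\delta-q^\dagger\|_{L^2(\Omega)}\le C\,|\log(\delta+\tau)|^{-s}.
\]
For $\tau\le\delta^\kappa$ with fixed $\kappa>0$ this is $O(L^{-s})$, and no
method has a better rate uniformly on $\K$.

(b) If $\tau>0$ and $\|q-\tilde q\|\le C_\tau D_\tau(q,\tilde q)$ holds in some
neighborhood of $q_0$ in $\K$, then $C_\tau\ge c\,e^{c/\sqrt\tau}$.
\end{corollary}

The convergence argument in \cite{K} requires a Lipschitz constant with
$\tau C_\tau\to0$. Part (b) shows that no such constant exists for the $L^2$
data norm used here.

\begin{remark}[origin of the methods]
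Exponential instability for linear equations goes back to Mandache \cite{Ma};
see \cite{Is,KRS,KUW} for extensions, and \cite{ESS} for the effect of
attenuation on a linear acoustic problem. For real coefficients, the argument
of \cite{Ma} estimates the entropy of a set of linear operators. Our data are
nonlinear maps on an infinite dimensional ball, and we use no such count.
Instead we combine the angular selection rule behind Mandache's complex valued
example with Agmon type weights \cite{Ag}, chosen so that they are compatible
with products.

The upper bounds use linearization \cite{Isa,KLU} at static solutions
\cite{Sun}, finite differences as in \cite{LLPT}, and the harmonic
exponentials of Calder\'on \cite{Ca} with the frequency splitting of
Alessandrini \cite{Al}. Theorem~\ref{thm:few} rests on difference frequency
generation, the principle of the parametric array \cite{We} and of
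vibro-acoustography \cite{KR}. The new step is to shape the resulting virtual
source by a static pressure. The geometric optics argument of
Section~\ref{sec:holder} is standard, cf.~\cite{FQZZ}; what we add there is
the dependence on $\tau$.
\end{remark}

\begin{remark}[scope]
All results concern sources of small amplitude, which may have a static
component. Theorem~\ref{thm:few} uses finitely many spatial profiles but a
family of waveforms, and it does not give the H\"older branch of \eqref{law}.
We do not determine the best values of $c_*$, $C_*$ and $\theta$.
\end{remark}

\section{The forward operator in frequency domain}\label{sec:fwd}
For $\omega\in\R$ and a function $a$ on $\Omega$, put
\[
\mu_\omega=\frac{-\omega^2}{1+i\beta\omega},\qquad
Q_\omega(a)=\mu_\omega(a+i\tau\omega),\qquad P_\omega(a)=-\Delta+Q_\omega(a).
\]
Then \eqref{JMGT} reads
\begin{equation}\label{freq}
P_\omega(\sigma)u_\omega=\mu_\omega\,\eta\,(u^2)_\omega,\qquad
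\B u_\omega=f_\omega,\qquad\omega\in\nu\Z .
\end{equation}
We have $|\mu_\omega|\le C\jo$ and, for real $a$,
\begin{equation}\label{ReIm}
\Re Q_\omega(a)=-\omega^2\,\frac{a+\beta\tau\omega^2}{1+\beta^2\omega^2},\qquad
\Im Q_\omega(a)=\omega^3\,\frac{\beta a-\tau}{1+\beta^2\omega^2}.
\end{equation}
Let $\A$ be $-\Delta$ on $\{v\in H^2(\Omega):\B v=0\}$, with smallest
eigenvalue $\lambda_1>0$, and let $G=\A^{-1}$. Let $Hg$ be the harmonic
function with $\B Hg=g$. We work with the norms
\[
|v|_\omega=\jo^2\|v\|+\|v\|_{H^2(\Omega)},\qquad
\|u\|_\X=\sum_{\omega\in\nu\Z}|u_\omega|_\omega .
\]

\begin{lemma}\label{lem:res}
Let $a_-\le a(x)\le a_+$ with $\beta a_->\bar\tau$. For every $\omega\in\R$,
the operator $\A+Q_\omega(a)$ has an inverse $R_\omega(a)$, and
\begin{equation}\label{res}
\|R_\omega(a)F\|\le C\jo^{-1}\|F\|,\qquad |R_\omega(a)F|_\omega\le C\jo\|F\|.
\end{equation}
The solution of $P_\omega(a)v=0$, $\B v=g$ satisfies
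$|v|_\omega\le C\jo^3\|g\|_{H^{1/2}(\pO)}$. Here $C$ also depends on $a_\pm$.
\end{lemma}
\begin{proof}
For small $|\omega|$ we have $|Q_\omega(a)|\le\lambda_1/2$, and a Neumann
series gives the first bound. For the other $\omega$, test
$(\A+Q_\omega(a))v=F$ with $\bar v$ and take imaginary parts. By \eqref{ReIm},
$c|\omega|\|v\|\le\|F\|$, and the Fredholm alternative gives invertibility.
The second bound follows from the first by elliptic regularity, since
$|Q_\omega(a)|\le C\jo^2$. For the last claim write
$v=Hg-R_\omega(a)[Q_\omega(a)Hg]$.
\end{proof}

We record two identities. Green's formula gives
\begin{equation}\label{green}
\int_{\pO}(R_\omega(a)F)\,\B w\,dS=\int_\Omega Fw\,dx
\qquad\text{if }P_\omega(a)w=0 .
\end{equation}
If $P_\omega(a)v=P_\omega(\tilde a)\tilde v=0$ and $\B v=\B\tilde v$, then
\begin{equation}\label{diff}
v-\tilde v=-\mu_\omega R_\omega(\tilde a)[(a-\tilde a)v].
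\end{equation}

Small periodic solutions and the limit $\tau\to0$ have been studied in
\cite{Kper} and \cite{KN}, respectively. We need the following uniform
version.

\begin{proposition}\label{prop:fwd}
There is $r_*>0$ such that, if $\varepsilon_0$ is small enough, the following
holds for all $q\in\K$, $\tau\in[0,\bar\tau]$ and $\nu>0$. For every complex
$f$ with $\|f\|_{\mathbb F}\le\varepsilon_0$, problem \eqref{freq} has exactly
one solution with $\|u\|_\X\le r_*$. It satisfies
$\|u\|_\X\le C\|f\|_{\mathbb F}$, is holomorphic in $f$, and is real for
real $f$. Moreover,
\begin{equation}\label{taulimit}
\|\Lambda^q_\tau f-\Lambda^q_0f\|_{\pO}\le C\sqrt\tau .
\end{equation}
\end{proposition}
\begin{proof}
Since $H^2(\Omega)\subset L^\infty(\Omega)$,
\begin{equation}\label{prod}
\langle\omega+\omega'\rangle^2\|vv'\|\le C|v|_\omega|v'|_{\omega'} .
\end{equation}
By \eqref{res}, the bilinear map
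$\mathcal N(u,u')_\omega=\mu_\omega R_\omega(\sigma)[\eta(uu')_\omega]$ is
therefore bounded on $\X$. Problem \eqref{freq} is $u=u^f+\mathcal N(u,u)$,
where the solution $u^f$ of the linear problem satisfies
$\|u^f\|_\X\le C\|f\|_{\mathbb F}$. The contraction principle gives all claims
except \eqref{taulimit}.

Let $y=u^\tau-u^0$ be the difference of the solutions for $\tau$ and $0$. With
the resolvent for $\tau=0$,
\[
y_\omega=\mu_\omega R_\omega(\sigma)
\bigl[\eta\,((u^\tau+u^0)y)_\omega-i\tau\omega\,u^\tau_\omega\bigr].
\]
Since $\mu_\omega R_\omega(\sigma)$ is uniformly bounded on $L^2(\Omega)$, we
get $\sum\|y_\omega\|\le C\varepsilon_0\sum\|y_\omega\|+C\tau$, hence
$\sum\|y_\omega\|\le C\tau$. Interpolation with $\sum\|y_\omega\|_{H^2}\le C$
gives $\sum\|y_\omega\|_{H^1}\le C\sqrt\tau$. Now take traces.
\end{proof}

Next we \textbf{linearize at a static pressure}. For an affine function
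$\ell=\ell_0+\sum_j\ell_jx_j$ put $|\ell|=\max_{0\le j\le d}|\ell_j|$. Since
$\mu_0=0$, the function $u=\ell$ solves \eqref{freq} with the static source
$\B\ell$, which has the form \eqref{affine}. Given $q,\tilde q\in\K$, write
\[
h_\sigma=\sigma-\tilde\sigma,\qquad h_\eta=\eta-\tilde\eta,\qquad
a=\sigma-2\eta\ell,\qquad \tilde a=\tilde\sigma-2\tilde\eta\ell,\qquad
h_\ell=a-\tilde a=h_\sigma-2\ell h_\eta .
\]
Fix $\ell_*>0$ so small that for all real $\ell$ with $|\ell|\le\ell_*$ we
have $\|\B\ell\|_{\mathbb F}\le\varepsilon_0/2$, and Lemma~\ref{lem:res}
applies to $a$, $\tilde a$ with uniform $a_\pm$. For such $\ell$ and a real
source $f_1$, the solution with source $\B\ell+\epsilon f_1$ has an expansion
$\ell+\epsilon u^{(1)}+\epsilon^2u^{(2)}+\dots$, where
\begin{equation}\label{lin}
P_\omega(a)u^{(1)}_\omega=0,\qquad\B u^{(1)}=f_1,\qquad
u^{(2)}_\omega=\mu_\omega R_\omega(a)\bigl[\eta\,((u^{(1)})^2)_\omega\bigr].
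\end{equation}

\begin{lemma}\label{lem:lin}
Suppose that $\|\Lambda_\tau^qf-\Lambda^{\tilde q}_\tau f\|_\Sigma\le\delta$
for all admissible $f=\B\ell+\epsilon f_1$, $\epsilon\in\R$. Then
$\|u^{(j)}-\tilde u^{(j)}\|_\Sigma\le C\delta^{1/2}\|f_1\|_{\mathbb F}^j$ for
$j=1,2$. The same holds with $\pO$ in place of $\Sigma$.
\end{lemma}
\begin{proof}
Normalize $\|f_1\|_{\mathbb F}=\varepsilon_0/2$. The difference
$Y(\epsilon)=\sum_{j\ge1}Y_j\epsilon^j$ of the observations is holomorphic and
bounded for $|\epsilon|<1$, and has norm at most $\delta$ for real $\epsilon$.
We have $Y(\epsilon)-Y(-\epsilon)=2\epsilon Y_1+O(\epsilon^3)$ and
$Y(\epsilon)+Y(-\epsilon)=2\epsilon^2Y_2+O(\epsilon^4)$. Take
$\epsilon=\delta^{1/4}/2$.
\end{proof}

For $\tau>0$ we need the \textbf{high frequency form} of $P_\omega(a)$. Put
\[
k=\omega\sqrt{\tau/\beta},\qquad \alpha(a)=\tfrac12\Gamma\,(a-\tau/\beta),
\]
so that $c\Gamma\le\alpha(a)\le C\Gamma$ for $a$ as in Lemma~\ref{lem:res}.
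For $\omega\ge\nu_1$ we have $\mu_\omega=i\omega/\beta-\beta^{-2}+O(1/\omega)$,
hence $Q_\omega(a)=-k^2+2ik\alpha(a)+O(1)$, uniformly in $\tau$. For a real
phase $\varsigma$ with $|\nabla\varsigma|=1$ it follows that
\begin{equation}\label{wkb}
e^{ik\varsigma}P_\omega(a)\bigl(e^{-ik\varsigma}A\bigr)
=2ik\bigl(\nabla\varsigma\cdot\nabla A+\tfrac12(\Delta\varsigma)A+\alpha(a)A\bigr)
-\Delta A+O(1)A .
\end{equation}

Finally we state the form of \textbf{propagation of smallness} that we use.

\begin{lemma}\label{lem:two}
For $j=1,\dots,J$ let $U_j\subset\C$ be a bounded domain, $I_j\subset U_j$ a
compact real interval of positive length, and $K_j\subset U_j$ compact. There
is $\theta>0$ with the following property. If $\Psi$ is holomorphic on
$\prod U_j$, $|\Psi|\le1$ there, and $|\Psi|\le\epsilon\le1$ on $\prod I_j$,
then $|\Psi|\le\epsilon^\theta$ on $\prod K_j$.
\end{lemma}
\begin{proof}
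For $J=1$ this is the two constants theorem \cite[Section 4.3]{Ra}, with
$\theta$ the minimum over $K_1$ of the harmonic measure of $I_1$ in
$U_1\setminus I_1$, extended by $1$ on $I_1$. Apply it to one variable after
the other.
\end{proof}

From now on $\chi$ is a fixed smooth radial function with $0\le\chi\le1$ that
vanishes for $r\le\max\{\rho,3/4\}$ and equals $1$ near $\pO$.

\section{Exponential instability: proof of Theorem~\ref{thm:lower}}
\label{sec:lower}
Each interaction with the perturbation changes the angular frequency of a wave
by $\pm n$. The media $q_+$ and $q_-$ can only be distinguished if these
changes do not cancel. In that case, angular frequency of total size at least
$n$ has to cross the homogeneous layer. We show that this is exponentially
costly, however it is distributed among the interacting waves.

In this section $P_\omega$, $Q_\omega$, $R_\omega$ are taken at $a=\sigma_0$.
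They commute with rotations. Let $L^2_m$ be the space of $v\in L^2(\Omega)$
with $\partial_\vartheta v=imv$. The first ingredient is a
\textbf{spectral gap} that is uniform in $\omega$.

\begin{lemma}\label{lem:gap}
For all $\omega\in\R$ and $\lambda\ge\lambda_1$,
\[
|\lambda+Q_\omega|\ge c\sqrt\lambda\,\min\{\sqrt\lambda,\tau^{-1/2}\}.
\]
\end{lemma}
\begin{proof}
This is clear if $|\Re Q_\omega|\le\lambda/2$. Otherwise, \eqref{ReIm} and
$\tau\le\beta\sigma_0$ give
\[
\lambda/2<|\Re Q_\omega|\le
\min\{\sigma_0\omega^2,\ \sigma_0/\beta^2+\tau\omega^2/\beta\}.
\]
The first bound yields $|\omega|\ge c$, hence
$|\Im Q_\omega|\ge c|\omega|\ge c$. This suffices if
$\lambda\le4\sigma_0/\beta^2$. For larger $\lambda$, the second bound yields
$\tau\omega^2\ge\beta\lambda/4$, so that
$|\Im Q_\omega|\ge c\sqrt{\lambda/\tau}$.
\end{proof}

The second ingredient is a family of \textbf{subadditive weights}. Let
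$N=\min\{n,\tau^{-1/2}\}$. For $m,j\in\Z$ and a constant $c_0\in(0,1]$ define
\[
\varphi(m)=c_0\min\{|m|,N\},\qquad
\Phi_{m,j}(x)=\chi(x)\,\varphi(nj)+(1-\chi(x))\,\varphi(m-nj).
\]
Since $\varphi$ is even and subadditive, $|\varphi(nj)-\varphi(m-nj)|\le\varphi(m)$.
Thus
\begin{align}
&0\le\Phi_{m+m',j+j'}\le\Phi_{m,j}+\Phi_{m',j'},\label{w1}\\
&\Phi_{m\pm n,j\pm1}=\Phi_{m,j}\quad\text{on }B_\rho,\label{w2}\\
&|\nabla\Phi_{m,j}|+|\nabla^2\Phi_{m,j}|\le Cc_0\min\{|m|,N\}.\label{w3}
\end{align}

\begin{lemma}\label{lem:weight}
If $c_0$ is small enough, then for all $\omega,m,j$ and $F\in L^2_m$,
\[
|e^{\Phi_{m,j}}R_\omega F|_\omega\le C\jo\,\|e^{\Phi_{m,j}}F\| .
\]
The constants $c_0$ and $C$ are independent of $n$ and $\tau$.
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_{m,j}$ and $m_*=\min\{|m|,N\}$. Multiplication by
$e^{\pm\Phi}$ preserves $L^2_m$ and the domain of $\A$, because $\Phi$ is
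radial and constant near $\pO$. We have $e^\Phi P_\omega e^{-\Phi}=P_\omega+E$
with
\[
Ev=2\nabla\Phi\cdot\nabla v+(\Delta\Phi-|\nabla\Phi|^2)v .
\]
On $L^2_m$ we have $\|\nabla v\|\ge\|\partial_\vartheta v\|=|m|\|v\|$, so the
spectrum of $\A$ on this space lies above $\max\{\lambda_1,m^2\}$. By
\eqref{w3}, $\|Ev\|\le Cc_0m_*\|\A^{1/2}v\|$. By Lemma~\ref{lem:gap} and the
spectral theorem, $m_*\|\A^{1/2}v\|\le C\|P_\omega v\|$. Hence $ER_\omega$ has
norm at most $1/2$ on $L^2_m$ for small $c_0$. Then
$e^\Phi R_\omega e^{-\Phi}=R_\omega(I+ER_\omega)^{-1}$, and \eqref{res}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The statements on $q_\pm$ follow from $\|b\cos(n\vartheta)\|_{H^s}\le Cn^s$.
We solve \eqref{freq} for both media at once. Consider families
$U=(U_{\omega,m,j})$, indexed by $\nu\Z\times\Z\times\Z$, with
$U_{\omega,m,j}\in L^2_m$. The index $j$ will count the net number of
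interactions with the perturbation. Put
\[
\|U\|_{1}=\sum_{\omega,m,j}|e^{\Phi_{m,j}}U_{\omega,m,j}|_\omega,\qquad
\|U\|_{0}=\sum_{\omega,m,j}\jo^2\|e^{\Phi_{m,j}}U_{\omega,m,j}\|\le\|U\|_1 .
\]
Let $U*U'$ be the convolution in all three indices, and define
\begin{align*}
(\mathcal MU)_{\omega,m,j}&=\tfrac12b\,
\bigl(e^{in\vartheta}U_{\omega,m-n,j-1}+e^{-in\vartheta}U_{\omega,m+n,j+1}\bigr),\\
(\mathcal RU)_{\omega,m,j}&=\mu_\omega R_\omega U_{\omega,m,j}.
\end{align*}
By \eqref{w1} with \eqref{prod}, by \eqref{w2}, and by Lemma~\ref{lem:weight},
respectively,
\begin{equation}\label{three}
\|U*U'\|_0\le C\|U\|_1\|U'\|_1,\qquad
\|\mathcal MU\|_0\le C\|U\|_0,\qquad
\|\mathcal RU\|_1\le C\|U\|_0 .
\end{equation}

Split $f_\omega=\sum_mf_{\omega,m}$ into angular modes. Only spherical
harmonics of degree at least $|m|$ occur in $f_{\omega,m}$. So the
Cauchy--Schwarz inequality gives
$\sum_m\|f_{\omega,m}\|_{H^{1/2}}\le C\|f_\omega\|_{H^2}$. Let $\chi_1$ be a
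radial cutoff that equals $1$ near $\pO$ and is supported in $\{\chi=1\}$,
where $\Phi_{m,0}=0$. The solution of $P_\omega v=0$, $\B v=f_{\omega,m}$ is
\[
U^f_{\omega,m,0}:=\chi_1Hf_{\omega,m}
-R_\omega\bigl[P_\omega(\chi_1Hf_{\omega,m})\bigr].
\]
Set $U^f_{\omega,m,j}=0$ for $j\ne0$. Lemma~\ref{lem:weight} gives
$\|U^f\|_1\le C\|f\|_{\mathbb F}$.

With $\mathbf v=(\mathrm v_1,\mathrm v_2)$, consider the equation
\begin{equation}\label{lifted}
U=U^f+\mathcal R\bigl[(\eta_0+\epsilon\,\mathrm v_2\mathcal M)(U*U)
-\epsilon\,\mathrm v_1\mathcal MU\bigr].
\end{equation}
By \eqref{three}, for $\varepsilon_0$ and $\epsilon$ small enough,
independently of $n$, $\tau$ and $\nu$, the right hand side is a contraction on
a ball $\|U\|_1\le C\varepsilon_0$. Its fixed point $U^\epsilon$ satisfies
$\|U^\epsilon-U^0\|_1\le C\epsilon$. For $\epsilon=0$ the iteration preserves
the set of families that vanish for $j\ne0$, so $U^0$ is such a family.

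Define $u^\pm_\omega=\sum_{m,j}(\pm1)^jU^\epsilon_{\omega,m,j}$. For
$v\in H^2(\Omega)\cap L^2_m$ we have
$|m|\|\nabla v\|+m^2\|v\|\le C\|v\|_{H^2}$, because $imv=\partial_\vartheta v$.
With \eqref{w3} and $\Phi_{m,j}\ge0$ this gives
$|e^{-\Phi_{m,j}}v|_\omega\le C|v|_\omega$. Hence
$\|u^\pm\|_\X\le C\varepsilon_0\le r_*$. The summation turns $*$ into the
product and $\mathcal M$ into multiplication by $\pm b\cos(n\vartheta)$. So
\eqref{lifted} shows that $u^\pm$ is the solution from
Proposition~\ref{prop:fwd} for the medium $q_\pm$. Finally,
\[
u_\omega^+-u_\omega^-=2\sum_m\sum_{j\text{ odd}}(U^\epsilon-U^0)_{\omega,m,j},
\]
and $\Phi_{m,j}=\varphi(nj)=c_0N$ on $\pO$ for $j\neq0$. The trace theorem
bounds the left hand side of \eqref{invisible} by
$Ce^{-c_0N}\|U^\epsilon-U^0\|_1\le C\epsilon\, e^{-c_0N}$.
\end{proof}

\section{Imaging with $d+1$ transducers: proof of Theorem~\ref{thm:few}}
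\label{sec:few}
Two waves of high frequencies $\omega$ and $\omega+\nu$ die out before they
reach the object, but their product generates a wave of frequency $\nu$. A
static pressure $\ell$ changes their attenuation, and hence the shape of this
virtual source. The dependence on $\ell$ is not polynomial. Its Taylor
coefficients supply spherical harmonics of degree $n$ at a cost $C^n$, which
does not affect a logarithmic rate.

By the a priori bound we may assume that $\delta$ is small. If
$0<\tau\le\delta^{1/50}$, then \eqref{taulimit} gives
$D_0^\Sigma(q,\tilde q)\le C\delta^{1/100}$, and the claim follows from the
case $\tau=0$. We therefore assume
\begin{equation}\label{cases}
\tau=0\qquad\text{or}\qquad\tau>\delta^{1/50},
\end{equation}
and write $\mathcal E=\delta^{1/50}+e^{-c\Gamma}$.

\medskip
We first construct the \textbf{virtual sources}. Let $\hat x=x/r$ and
$a^0=\sigma_0-2\eta_0\ell$, so that $a=\tilde a=a^0$ on
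$\operatorname{supp}\chi$. Define a measure $S_{\nu,\ell}$ on
$\overline\Omega$ by
\begin{equation}\label{S}
dS_{\nu,\ell}=
\begin{cases}
(a^0)^{-1/2}\,dS\quad\text{on }\pO,&\tau=0,\\[1mm]
\Gamma\,\chi^2\,r^{1-d}\,e^{-2B_\ell}\,e^{-i\nu\sqrt{\tau/\beta}\,(1-r)}\,dx,&\tau>0,
\end{cases}
\qquad B_\ell(x)=\int_r^1\alpha\bigl(a^0(r'\hat x)\bigr)\,dr' .
\end{equation}
It does not depend on the unknown medium.

\begin{lemma}\label{lem:virtual}
Assume \eqref{cases}. Let $\nu\in[\nu_1,\nu_2]$, let $\ell$ be real with
$|\ell|\le\ell_*$, and let $\omega$ be the smallest element of $\nu\N$ above
$\delta^{-1/20}$. There are complex affine functions $g,g'$ with
$|g|+|g'|\le C\omega$, and a number $0<\kappa\le C\omega^{3/2}$, such that the
following holds for every $q\in\K$. The solutions of
\[
P_\omega(a)v=0,\quad\B v=g,\qquad P_{\omega+\nu}(a)v'=0,\quad\B v'=g'
\]
satisfy
\begin{equation}\label{virtual}
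\Bigl|\kappa\int_\Omega\eta\,v'\bar v\,w\,dx-\eta_0\int w\,dS_{\nu,\ell}\Bigr|
\le C\mathcal E\,\|w\|_{C^1(\overline\Omega)}\qquad
\text{for all }w\in C^1(\overline\Omega).
\end{equation}
\end{lemma}
\begin{proof}
In both cases we construct an approximation $v_0$, supported in
$\operatorname{supp}\chi$, with $\B v_0=g$. Then
$v-v_0=-R_\omega(a)[P_\omega(a)v_0]$, so
\begin{equation}\label{corr}
\|v-v_0\|\le C\omega^{-1}\|P_\omega(a)v_0\|.
\end{equation}
The approximation $v_0'$ of $v'$ is constructed in the same way.

\emph{Case $\tau=0$.} Take $g=1$, $g'=a^0$ and
$\kappa=\sqrt2\,(\omega/\beta)^{3/2}$. Let
$K=(\mu_\omega a^0(\hat x))^{1/2}$ be the root with positive real part, and let
$K'$ be the corresponding root at $\omega+\nu$. Both equal
$(i\omega a^0(\hat x)/\beta)^{1/2}+O(\omega^{-1/2})$. Put
\[
v_0=\chi\,\frac{g(\hat x)}{K+\gamma}\,e^{-K(1-r)} .
\]
Then $\B v_0=g$ and $\|v_0\|\le C\omega^{-3/4}$. In $P_\omega(a)v_0$, the terms
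$-K^2v_0$ and $\mu_\omega a^0(\hat x)v_0$ cancel. What remains is
$\mu_\omega(a^0(x)-a^0(\hat x))v_0$, first order radial derivatives, angular
derivatives, and terms with derivatives of $\chi$. Each of these is
$O(e^{-c\sqrt\omega(1-r)})$. Hence $\|P_\omega(a)v_0\|\le C\omega^{-1/4}$, and
\eqref{corr} gives $\|v-v_0\|\le C\omega^{-5/4}$. It follows that
$\|\eta v'\bar v-\eta_0v_0'\bar v_0\|_{L^1}\le C\omega^{-2}$. Integration in
$r$ gives
\[
\int_\Omega v_0'\bar v_0\,w\,dx
=\int_{\pO}\frac{a^0\,w\,dS}{(K'+\gamma)(\bar K+\gamma)(K'+\bar K)}
+O(\omega^{-2})\|w\|_{C^1}.
\]
The denominator is $\kappa\,(a^0)^{3/2}(1+O(\omega^{-1/2}))$. This proves
\eqref{virtual}, since $\omega^{-1/2}\le\delta^{1/40}$.

\emph{Case $\tau>0$.} Here $c\le\Gamma\le C\delta^{-1/100}$. Take
$\kappa=\Gamma$ and
\[
v_0=\chi\,r^{(1-d)/2}\,e^{-B_\ell}\,e^{-ik(1-r)},\qquad
g=\B v_0=ik+\gamma-\tfrac{d-1}2+\alpha(a^0).
\]
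This $g$ is affine, and $|g|\le C\omega$. Apply \eqref{wkb} with
$\varsigma=1-r$. In the transport term, only the contribution of $\chi'$
survives, and $B_\ell\ge c\Gamma$ on its support. So
$\|P_\omega(a)v_0\|\le C(\Gamma^2+\omega e^{-c\Gamma})$, and \eqref{corr} gives
$\|v-v_0\|\le C(\Gamma^2/\omega+e^{-c\Gamma})$. Moreover $\|v_0\|\le C$ and
$\Gamma v_0'\bar v_0\,dx=dS_{\nu,\ell}$. The left hand side of \eqref{virtual}
is therefore at most
$C(\Gamma^3/\omega+\Gamma e^{-c\Gamma})\|w\|_{L^\infty}\le C\mathcal E\|w\|_{L^\infty}$.
\end{proof}

Next we \textbf{extract the response to the virtual source} and continue it to
frequency zero and to complex $\ell$.

\begin{lemma}\label{lem:response}
Assume \eqref{cases} and $D^\Sigma_\tau(q,\tilde q)\le\delta$. If $\ell_*$ is
small enough, then for all complex $\ell$ with $|\ell|\le\ell_*/2$ and all
$\phi\in C_c^\infty(\Sigma)$,
\begin{equation}\label{response}
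\Bigl|\int_\Omega h_\ell\,(H\phi)\,(GS_{0,\ell})\,dx\Bigr|
\le C\mathcal E^\theta\,\|\phi\|_{H^2(\pO)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $\|\phi\|_{H^2(\pO)}=1$, and let $\nu$, $\ell$ first be real as in
Lemma~\ref{lem:virtual}. The source
$f_1=\Re(g'e^{i(\omega+\nu)t}+ge^{i\omega t})$ has the form \eqref{affine}, and
$\|f_1\|_{\mathbb F}\le C\omega^4$. In \eqref{lin} we have
$((u^{(1)})^2)_\nu=\frac12v'\bar v$.

Let $w$, $\tilde w$ solve $P_\nu(a)w=P_\nu(\tilde a)\tilde w=0$ with
$\B w=\B\tilde w=\phi$. By elliptic regularity they are bounded in
$H^3(\Omega)\subset C^1(\overline\Omega)$. By \eqref{green},
\[
\int_{\pO}u^{(2)}_\nu\,\phi\,dS=\frac{\mu_\nu}2\int_\Omega\eta\,v'\bar v\,w\,dx ,
\]
and likewise for $\tilde q$. We subtract these identities and use
Lemmas~\ref{lem:lin} and~\ref{lem:virtual}. Since $\eta_0\neq0$ and
$|\mu_\nu|\ge c$,
\[
\Bigl|\int(w-\tilde w)\,dS_{\nu,\ell}\Bigr|
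\le C\bigl(\kappa\,\omega^8\delta^{1/2}+\mathcal E\bigr)\le C\mathcal E ,
\]
where we used $\kappa\omega^8\delta^{1/2}\le C\delta^{1/40}$. In view of
\eqref{diff}, the function
\[
\Psi(\nu,\ell)=\int R_\nu(\tilde a)[h_\ell\,w]\,dS_{\nu,\ell}
\]
thus satisfies $|\Psi|\le C\mathcal E$ for $\nu\in[\nu_1,\nu_2]$ and real
$|\ell|\le\ell_*$.

By Lemma~\ref{lem:res}, $R_\nu(\sigma)$ and $R_\nu(\tilde\sigma)$ are uniformly
bounded from $L^2$ to $H^2$ for $\nu\in[0,\nu_2]$. A Neumann series shows that
$R_\nu(a)$ and $R_\nu(\tilde a)$ extend holomorphically, with uniform bounds,
to $\nu$ in a fixed complex neighborhood of $[0,\nu_2]$ and to complex
$|\ell|<\ell_*$, if $\ell_*$ is small. The same then holds for $w$. The
measures \eqref{S} are holomorphic on this set. Their total variation is
uniformly bounded, because $\Re a^0\ge c$ and, for $\tau>0$,
$\Re B_\ell\ge c\Gamma(1-r)$. Since $H^2(\Omega)\subset C(\overline\Omega)$,
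the function $\Psi$ is holomorphic and uniformly bounded.
Lemma~\ref{lem:two} gives $|\Psi(0,\ell)|\le C\mathcal E^\theta$ for
$|\ell|\le\ell_*/2$. At $\nu=0$ we have $R_0=G$ and $w=H\phi$, so
\eqref{response} follows from the symmetry of $G$.
\end{proof}

We now \textbf{expand the virtual source in spherical harmonics}. Let
$\zeta\in\C^d$ satisfy $\zeta\cdot\zeta=0$ and $|\zeta|=1$, and put
$z=\zeta\cdot x$, $\hat z=\zeta\cdot\hat x$. Then $z^n$ is a harmonic
polynomial of degree $n$, and $|z|\le1$ in $\Omega$. Choose
\[
\ell=\ell_0+\lambda z,\qquad\ell_0\in\R,\quad\lambda\in\C,\quad
|\ell_0|,|\lambda|\le\ell_*/2,
\]
and put $p_0=\sigma_0-\tau/\beta$, $p=p_0-2\eta_0\ell_0$. The variable $p$
ranges over an interval $I$ of fixed positive length in $[c,C]$.

\begin{lemma}\label{lem:expand}
In $B_\rho$ we have $GS_{0,\ell}=\sum_{n\ge0}\lambda^nz^n\mathcal L_n(p)$. For
integers $0\le n\le N$ with $1\le N\le\Gamma$, and for $p\in I$,
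\begin{equation}\label{expand}
\mathcal L_n(p)=p^{-\iota}\sum_{j=0}^{2N-n}\cc_{n,j}\,p^{-n-j}
+O\bigl(C^N(N/\Gamma)^N\bigr).
\end{equation}
Here $\iota=\frac12$ if $\tau=0$, and $\iota=1$ if $\tau>0$. With the
convention $\cc_{-1,j}=0$, the coefficients satisfy
\begin{equation}\label{coeff}
|\cc_{n,1}|\le C^{n+1},\qquad|\cc_{n,0}|\ge C^{-n-1},\qquad
|\cc_{n,0}/\eta_0-2\cc_{n-1,0}|\ge C^{-n-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z_n(r)$ be the function for which $Z_n(r)\hat z^n$ is harmonic for $r>0$,
with $Z_n(1)=1/(n+\gamma)$ and $Z_n'(1)+\gamma Z_n(1)=0$. The Wronskian
$r^{d-1}((r^n)'Z_n-r^nZ_n')$ equals $1$. Separation of variables therefore
gives, in $B_\rho$ and for bounded $F$ vanishing for $r\le\rho$,
\begin{equation}\label{sep}
G\bigl[r^{1-d}F(r)\hat z^n\bigr]=z^n\int_\rho^1F(r)Z_n(r)\,dr,\qquad
G\bigl[\hat z^n\,dS\bigr]=H[\hat z^n]=\frac{z^n}{n+\gamma}.
\end{equation}
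The function $Z_n$ is a combination of $r^n$ and $r^{2-d-n}$ (of $1$ and
$\log r$ if $d=2$, $n=0$) with bounded coefficients. It is thus holomorphic
and bounded by $C^{n+1}$ for $|r-1|\le1/2$.

For $\tau=0$, expand $(p-2\eta_0\lambda\hat z)^{-1/2}$ in powers of $\lambda$.
By \eqref{sep}, formula \eqref{expand} holds without remainder, with
$\cc_{n,j}=0$ for $j\ge1$ and
\begin{equation}\label{lead}
\cc_{n,0}=\frac{(2\eta_0)^n\,\kappa_n}{n+\gamma},
\end{equation}
where $\kappa_n=4^{-n}\binom{2n}n$.

For $\tau>0$ we have
$e^{-2B_\ell}=e^{-\Gamma p(1-r)}\exp(\Gamma\eta_0\lambda\hat z(1-r^2))$. Use
\eqref{sep} and substitute $Y=\Gamma(1-r)$. This gives
\[
\mathcal L_n(p)=\int_0^\infty e^{-pY}\,\frac{Y^n}{n!}\,
\chi(1-Y/\Gamma)^2\,F_n(Y/\Gamma)\,dY,\qquad
F_n(y)=\eta_0^n(2-y)^nZ_n(1-y),
\]
where the integrand is zero for $Y\ge\Gamma/4$. The Taylor coefficients of
$F_n$ at $0$ satisfy $|F_{n,j}|\le C^{n+1}2^j$. Hence, for all $J\ge1$ and
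$y\ge0$,
\[
\Bigl|\chi(1-y)^2F_n(y)-\sum_{j<J}F_{n,j}\,y^j\Bigr|\le C^{n+1}(Cy)^J .
\]
For small $y$ this is the bound on the Taylor remainder. For $y$ bounded away
from $0$ it follows by estimating each term separately. Take $J=2N+1-n$, so
that $N<J\le2N+1$, and integrate. We obtain \eqref{expand} with
$\cc_{n,j}=F_{n,j}\,\Gamma^{-j}(n+j)!/n!$, because the remainder is at most
\[
C^{n+1}\Bigl(\frac C\Gamma\Bigr)^{J}\,\frac{(2N+1)!}{n!}\,p^{-2N-2}
\le C^N\Bigl(\frac N\Gamma\Bigr)^J\le C^N\Bigl(\frac N\Gamma\Bigr)^N .
\]
In particular $|\cc_{n,1}|\le C^{n+1}$, and \eqref{lead} holds with
$\kappa_n=1$.

In both cases $1/(2n+1)\le\kappa_n\le\kappa_{n-1}$. This proves the second
bound in \eqref{coeff}, and the third for $n=0$. For $n\ge1$,
\[
|\cc_{n,0}/\eta_0-2\cc_{n-1,0}|
=2|2\eta_0|^{n-1}\Bigl(\frac{\kappa_{n-1}}{n-1+\gamma}-\frac{\kappa_n}{n+\gamma}\Bigr)
\ge\frac{2|2\eta_0|^{n-1}\kappa_{n-1}}{(n-1+\gamma)(n+\gamma)}\ge C^{-n-1}.
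\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We begin by \textbf{separating the two coefficients}. Let
$\phi\in C_c^\infty(\Sigma)$ with $\|\phi\|_{H^2(\pO)}=1$, and put
\[
I_n^\sigma=\int_\Omega h_\sigma\,z^n\,H\phi\,dx,\qquad
I_n^\eta=\int_\Omega h_\eta\,z^n\,H\phi\,dx .
\]
These numbers are uniformly bounded. We have
$h_\ell=h_\sigma+\eta_0^{-1}(p-p_0)h_\eta-2\lambda zh_\eta$. With
$\mathcal L_{-1}=0$, the coefficient of $\lambda^n$ in the integral in
\eqref{response} is therefore
\[
\Pi_n(p)=\Bigl(I_n^\sigma+\frac{p-p_0}{\eta_0}I_n^\eta\Bigr)\mathcal L_n(p)
-2I_n^\eta\,\mathcal L_{n-1}(p).
\]
Cauchy's estimate gives $|\Pi_n(p)|\le C^{n+1}\mathcal E^\theta$ on $I$. Let
$n\le N$ and $1\le N\le\Gamma$. Inserting \eqref{expand}, we find numbers
$\pi_j$, independent of $p$, with
\[
\Bigl|\sum_{j=n-1}^{2N}\pi_j\,p^{-j}\Bigr|\le C^N\mathcal E_N\quad(p\in I),
\qquad\mathcal E_N:=\mathcal E^\theta+(N/\Gamma)^N .
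\]
The first two of them are
\begin{align*}
\pi_{n-1}&=(\cc_{n,0}/\eta_0-2\cc_{n-1,0})\,I_n^\eta,\\
\pi_n&=\cc_{n,0}\,(I_n^\sigma-p_0I_n^\eta/\eta_0)
+(\cc_{n,1}/\eta_0-2\cc_{n-1,1})\,I_n^\eta .
\end{align*}
After multiplication by $p^{2N}$, the sum is a polynomial of degree at most
$2N+1$. By Lagrange interpolation at equidistant points of $I$, its
coefficients are bounded by $C^N$ times its maximum on $I$. So
$|\pi_j|\le C^N\mathcal E_N$. Using \eqref{coeff}, first for $\pi_{n-1}$ and
then for $\pi_n$, we get $|I_n^\sigma|+|I_n^\eta|\le C^N\mathcal E_N$.

Now choose $N=\lfloor c_1\min\{L,\Gamma\}\rfloor$. If $N=0$, the theorem
follows from the a priori bound. Otherwise
$\mathcal E_N\le Ce^{-cN/c_1}+c_1^N$. For a sufficiently small constant $c_1$
we conclude that, for $h\in\{h_\sigma,h_\eta\}$,
\begin{equation}\label{moments}
\Bigl|\int_\Omega h\,z^n\,H\phi\,dx\Bigr|\le Ce^{-N}\|\phi\|_{H^2(\pO)},
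\qquad0\le n\le N,\quad\phi\in C_c^\infty(\Sigma).
\end{equation}

Next we \textbf{pass from $\Sigma$ to the whole boundary}. Let
$Y=G[hz^n]|_{\pO}$. By \eqref{green}, the integral in \eqref{moments} equals
$\int_{\pO}Y\phi\,dS$. If $\phi$ is a spherical harmonic of degree $j$, then
$H\phi=r^j\phi(\hat x)/(j+\gamma)$. Since $h$ is supported in
$\overline{B_\rho}$, the component of $Y$ of degree $j$ has $L^2$ norm at most
$C\rho^j$, and hence maximum at most $C(1+j)\rho^j$. This component is a
trigonometric polynomial of degree at most $j$ in each of the $d-1$ polar
angles. Thus $Y$ extends holomorphically in these angles to a fixed strip,
with a uniform bound.

Test \eqref{moments} with bump functions of mass one and width $\epsilon$. On a
fixed open set $\Sigma'\Subset\Sigma$ this gives
$|Y|\le C(\epsilon+\epsilon^{-3}e^{-N})$, hence $|Y|\le Ce^{-N/4}$.
Lemma~\ref{lem:two} yields $|Y|\le Ce^{-\theta N}$ on $\pO$. By \eqref{green}
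again, every harmonic $w\in H^2(\Omega)$ satisfies
\begin{equation}\label{moments2}
\Bigl|\int_\Omega h\,z^n\,w\,dx\Bigr|\le Ce^{-\theta N}\|\B w\|_{L^2(\pO)},
\qquad0\le n\le N .
\end{equation}

It remains to \textbf{estimate the Fourier transform}. For
$\xi\in\R^d\setminus\{0\}$ choose $\xi^\perp$ orthogonal to $\xi$ and of the
same length. Put $\zeta_\pm=\frac12(-i\xi\pm\xi^\perp)$, so that
$\zeta_\pm\cdot\zeta_\pm=0$, $|\zeta_\pm|\le|\xi|$ and $\zeta_++\zeta_-=-i\xi$.
With $\zeta=\zeta_+/|\zeta_+|$ and $w=e^{\zeta_-\cdot x}$,
\[
\hat h(\xi)=\int_\Omega h\,e^{-i\xi\cdot x}dx
=\sum_{n\ge0}\frac{|\zeta_+|^n}{n!}\int_\Omega h\,z^n\,w\,dx .
\]
For $n\le N$ use \eqref{moments2} and $\|\B w\|_{L^2}\le Ce^{2|\xi|}$. For
$n>N$ the integrals are at most $Ce^{|\xi|}$, and
$\sum_{n>N}|\xi|^n/n!\le e^{-N+e|\xi|}$. Altogether
$|\hat h(\xi)|\le Ce^{4|\xi|-\theta N}$. By Plancherel's theorem and the $H^s$
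bound, for every $K>0$,
\begin{equation}\label{split}
\|h\|\le CK^{d/2}\sup_{|\xi|\le K}|\hat h(\xi)|+CK^{-s}.
\end{equation}
The choice $K=\theta N/8$ gives $\|h\|\le CN^{-s}\le C(L^{-s}+\tau^{s/2})$.
\end{proof}

\section{From logarithmic to H\"older stability: proof of Theorem~\ref{thm:main}}
\label{sec:holder}
For $\tau>0$ the attenuation rate $\alpha(a)$ at high frequencies is of order
$\tau^{-1/2}$, independently of the frequency. Such waves cross the object at a
cost $e^{C/\sqrt\tau}$.

\begin{proposition}\label{prop:holder}
If $0<\tau\le\bar\tau$, $q,\tilde q\in\K$ and $D_\tau(q,\tilde q)\le\delta$,
then $\|q-\tilde q\|\le Ce^{C/\sqrt\tau}\delta^\theta$.
\end{proposition}
\begin{proof}
Let $\ell$ be one of the constants $0$ and $\ell_*$, and put $h=h_\ell$. It
suffices to estimate $h$ in these two cases. Let $\omega\in\nu_1\N$, and let
$P_\omega(a)v=P_\omega(\tilde a)\tilde w=0$. Apply Lemma~\ref{lem:lin} to
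$f_1=\Re(e^{i\omega t}\B v)$. With \eqref{diff}, \eqref{green} and
$|\mu_\omega|\ge c\omega$, this gives
\begin{equation}\label{aless}
\Bigl|\int_\Omega h\,v\,\tilde w\,dx\Bigr|
\le C\delta^{1/2}\omega^2\,\|\B v\|_{H^2(\pO)}\|\B\tilde w\|_{L^2(\pO)} .
\end{equation}

Fix a unit vector $\mathbf e\in\R^d$ and write $x=x'+y\mathbf e$ with
$x'\perp\mathbf e$. The X-ray transform
$Xh(x')=\int_{-1}^1h(x'+y\mathbf e)\,dy$ is real and bounded in $C^3$. Put
\[
B=\int_{-1}^y\alpha\bigl(a(x'+y'\mathbf e)\bigr)dy',\qquad
\tilde B=\int_y^1\alpha\bigl(\tilde a(x'+y'\mathbf e)\bigr)dy',
\]
and define
\[
v_0=e^{-iky}\,Xh(x')\,e^{-B},\qquad\tilde w_0=e^{iky}\,e^{-\tilde B}.
\]
For both functions the transport term in \eqref{wkb} vanishes, with
$\varsigma=y$ and $\varsigma=-y$, respectively. Since $B,\tilde B\ge0$, the
amplitudes are $O(\Gamma^j)$ in $C^j$ for $j\le3$. Let $v$, $\tilde w$ be the
exact solutions with the same Robin data as $v_0$, $\tilde w_0$. By
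\eqref{res},
\[
\|v-v_0\|+\|\tilde w-\tilde w_0\|\le C\Gamma^2/\omega,\qquad
\|\B v\|_{H^2}\le C\Gamma^3\omega^3,\qquad\|\B\tilde w\|_{L^2}\le C\Gamma\omega .
\]
Choose $\omega$ of the order $\delta^{-1/14}$. Then \eqref{aless} gives
\[
\Bigl|\int_\Omega h\,v_0\,\tilde w_0\,dx\Bigr|
\le C\Gamma^4(\omega^6\delta^{1/2}+\omega^{-1})\le C\Gamma^4\delta^{1/14}.
\]

Let $b_1(x')=B|_{y=1}$ and $b_2(x')=\tilde B|_{y=-1}$. Both lie in
$[0,C\Gamma]$, and $b_1-b_2=\frac12\Gamma\,Xh$. Since
$\partial_y(B+\tilde B)=\frac12\Gamma h$, the mean value theorem gives
\[
\int_{-1}^1h\,e^{-B-\tilde B}\,dy=\frac2\Gamma\,(e^{-b_2}-e^{-b_1})
=e^{-b_*}Xh\qquad\text{for some }b_*(x')\in[0,C\Gamma].
\]
Hence $\int_\Omega hv_0\tilde w_0\,dx\ge e^{-C\Gamma}\|Xh\|_{L^2}^2$, and
$\|Xh\|_{L^2}\le Ce^{C\Gamma}\delta^{1/28}$. For $\xi\perp\mathbf e$ we have
$|\hat h(\xi)|\le\|Xh\|_{L^1}\le C\|Xh\|_{L^2}$. As $\mathbf e$ is arbitrary,
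$\sup|\hat h|\le Ce^{C\Gamma}\delta^{1/28}$. The claim follows from
\eqref{split} with $K^{s+d/2}=\delta^{-1/28}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:holder} gives the second term of the upper bound. Let $C$
and $\theta$ be its constants, and put $C_*=(2C/\theta)^2$. If
$\tau\ge C_*L^{-2}$, then $e^{C/\sqrt\tau}\delta^\theta\le\delta^{\theta/2}$,
which is $O(L^{-s})$. If $\tau\le C_*L^{-2}$, then Theorem~\ref{thm:few} and
$D^\Sigma_\tau\le D_\tau$ give $\mathfrak m(\delta,\tau)\le CL^{-s}$. This
proves the upper bound.

For the lower bound, let $c_0$ be the constant in the exponent of
\eqref{invisible}. Apply Theorem~\ref{thm:lower} with
\[
n=\lceil L/c_0\rceil,\qquad
\epsilon=c'\min\{n^{-s},\,e^{c_0/\sqrt\tau}\delta\}.
\]
For small $c'$ we get
\[
D_\tau(q_+,q_-)\le C\epsilon\max\{\delta,e^{-c_0/\sqrt\tau}\}\le\delta,
\]
so $\mathfrak m(\delta,\tau)\ge\sqrt2\,\|b\|\,\epsilon$. This proves
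\eqref{law}. If $\tau\le c_*L^{-2}$ with $c_*=c_0^2$, then
$e^{c_0/\sqrt\tau}\delta\ge1$, and the lower bound is $cL^{-s}$. For every
$\tau$ it is at least $c\delta$.
\end{proof}

\section{Westervelt data and the JMGT model: proof of Corollary~\ref{cor:qr}}
\label{sec:qr}
(a) By \eqref{taulimit}, $J_\tau(q^\dagger)\le\delta+C\sqrt\tau$, and therefore
$J_\tau(q_\tau^\delta)\le2\delta+C\sqrt\tau$. Using \eqref{taulimit} once more,
now for $q_\tau^\delta$, we obtain
\[
D_0^\Sigma(q_\tau^\delta,q^\dagger)\le3\delta+C\sqrt\tau\le C\sqrt{\delta+\tau}.
\]
If $\delta+\tau$ is small, the estimate follows from Theorem~\ref{thm:few} for
$\tau=0$. Otherwise it follows from the a priori bound.

For optimality, take the pair $q_\pm$ from the proof of
Theorem~\ref{thm:main} with $\tau=0$. The data $y_f=\Lambda_0^{q_+}f$ are
compatible with both media at noise level $\delta$. Any reconstruction from
these data has an error of at least $\frac12\|q_+-q_-\|\ge cL^{-s}$ for one of
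them.

(b) Apply Theorem~\ref{thm:lower} with $n=\lceil\tau^{-1/2}\rceil$ and with
$\epsilon$ so small that $q_\pm$ lie in the given neighborhood. Then
$\sqrt2\,\|b\|\,\epsilon\le C_\tau\,C\epsilon\,e^{-c/\sqrt\tau}$, which is the
claim.\qed

\end{document}
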